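\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\nor}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Dense unions of matrix algebras in C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cl D$ be an increasing union of finite dimensional semisimple
complex algebras. We prove that there is only one C*-algebra containing
$\cl D$ as a dense, not necessarily selfadjoint, subalgebra if and only
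if the AF algebra associated with $\cl D$ is of type I. In particular,
there are simple non-exact C*-algebras in which a chain
$M_2\subseteq M_4\subseteq\cdots$ has dense union. We also determine the
von Neumann algebras with separable predual that admit non-selfadjoint
finite dimensional approximation, and show that for simple $\cl D$ the
AF algebra is singled out by nuclearity and real rank zero.
\end{abstract}

\maketitle

\section{Introduction}

Finite dimensional subalgebras, and the lattices of projections they
carry, are among the oldest tools for identifying an operator algebra.
By the work of Glimm \cite{gli}, Bratteli \cite{bra} and Elliott
\cite{ell}, the closure of an increasing union $\cl D$ of finite
dimensional C*-algebras is determined by $\cl D$ as an abstract algebra.

Anoussis, Katavolos and Todorov \cite{akt} proved that three conditions
on a C*-algebra $\cl A$ coincide: any two projections form a positive
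angle; the projections form a sublattice of those of $\cl A^{**}$; the
finite dimensional *-subalgebras are directed. If $\cl A$ is generated
by projections, these conditions force it to be of type I. Every AF
algebra, however, has a \emph{dense} lattice of projections with
positive angles and a \emph{dense} directed union of finite dimensional
semisimple algebras. One would like to know how much of a C*-algebra
such dense data determine. Note that neither involves closure under
orthocomplements or adjoints. The simplest instance of the question is
the following.

\smallskip
\emph{If a C*-algebra contains unital subalgebras
$\cl E_1\subseteq\cl E_2\subseteq\cdots$ with dense union and
$\cl E_n\simeq M_{2^n}$, must it be the CAR algebra?}
\smallskip

Here we answer the question for every increasing union $\cl D$ of finite
dimensional semisimple algebras with a common unit. A C*-algebra that
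contains a dense copy of $\cl D$ will be called a \emph{completion} of
$\cl D$.

The closest earlier results are these. Using Herrero's theorem on limits
of nilpotents \cite{her}, Read constructed a C*-algebra with a dense
subalgebra of nilpotent operators, and Skoufranis gave an approximately
homogeneous example (see \cite{sk} for both). These algebras have no
non-zero projections. Dadarlat \cite{dad} showed that a unital AF
algebra not of type I shares its ordered K-theory with non-nuclear and
with non-exact C*-algebras of real rank zero. Phillips \cite{phi}
studied closures of non-selfadjoint chains of matrix algebras, under the
name of $L^p$ UHF algebras, and found uncountably many non-isomorphic
Banach algebras among them. Our construction uses Read's idea of
tensoring with an almost nilpotent positive matrix, and inductive
systems like those of Goodearl \cite{goo} and Dadarlat. The additional
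ingredient, Lemma \ref{tree}, leads from nilpotent algebras to full
matrix algebras.

In Section 2 we show that every completion of $\cl D$ has a norm dense
lattice of projections with positive angles. This lattice, the ordered
K-theory and the traces depend only on $\cl D$. Section 3 contains the
approximation result on which the construction rests.

The main result is Theorem \ref{main}: \emph{$\cl D$ has a unique
completion if and only if its AF algebra is of type I.} In all other
cases $\cl D$ has uncountably many completions of real rank zero, and
some of them are not exact. Thus the answer to the question above is
negative, even for simple C*-algebras (Corollary \ref{car}). Uniqueness
is restored by a uniform bound on the embeddings of the finite
dimensional algebras, but by no bound that tends to infinity, however
slowly.

The last two sections identify the rigidity that remains. In Section 5
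we prove a dimension-free trace inequality. We deduce that a von Neumann
algebra with separable predual contains a w*-dense increasing union of
finite dimensional algebras precisely when its finite part is
hyperfinite (Theorem \ref{vn}). So the Murray--von Neumann uniqueness
theorem, unlike Glimm's, does not need selfadjoint subalgebras. In
Section 6 we show that a completion of a simple $\cl D$ is AF if and
only if it is nuclear and has real rank zero (Theorem \ref{nuc}).

\vspace{2ex}

\noindent\textbf{Notation} We refer to \cite{dav} for AF algebras and to
\cite{bo} for nuclearity and exactness. Subalgebras and homomorphisms
are not assumed to respect the involution unless this is stated. The set
of projections of a C*-algebra $\cl A$ is $\cl{P(A)}$. As in \cite{akt},
$c(p,q)=\|(p-p\wedge q)(q-p\wedge q)\|$, with the infimum taken in
$\cl A^{**}$, and $p,q$ have \emph{positive angle} if $c(p,q)<1$. A
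unital C*-algebra has \emph{real rank zero} if each selfadjoint element
is a limit of invertible selfadjoint elements \cite{bp}. A C*-algebra is
\emph{residually finite dimensional} if its finite dimensional
representations separate points. We write $M_n=M_n(\bb C)$ and
$\kappa(T)=\|T\|\|T^{-1}\|$.

\section{Completions and their projections}

Throughout the paper, $\cl D=\bigcup_n\cl F_n$, where
$\cl F_1\subseteq\cl F_2\subseteq\cdots$ are finite dimensional
semisimple complex algebras with a common unit. Choosing matrix units
successively, we make each $\cl F_n$ a C*-subalgebra of the next. The
resulting AF algebra is denoted by $\cl U$.

\begin{definition}
A \emph{completion} of $\cl D$ is a C*-algebra $\cl A$ together with an
injective algebra homomorphism $\theta:\cl D\to\cl A$ with dense range.
\end{definition}

A completion is unital and separable. The map $\theta$ need not be
continuous for the norm of $\cl U$. When there is no risk of confusion,
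we identify $\cl D$ with $\theta(\cl D)$.

Every $d\in M_k(\cl D)$ is algebraic. Hence its spectrum is the same
finite set in every completion, and its Riesz idempotents, and its
inverse when there is one, are polynomials in $d$. It follows that every
projection in $M_k(\cl A)$ is a norm limit of idempotents of
$M_k(\cl D)$, and so is similar to one of them.

\begin{proposition}\label{latt}
Let $\cl A$ be a completion of $\cl D$, acting on $H$ in its universal
representation. The subspaces $dH$, $d\in\cl D$, are closed. If $\cl L$
is the set of projections onto these subspaces, then

(i) $\cl L$ is a norm dense subset of $\cl{P(A)}$;

(ii) $\cl L$ is a sublattice of $\cl P(\cl A^{**})$, isomorphic to the
lattice of principal right ideals of $\cl D$;

(iii) $c(p,q)<1$ for all $p,q\in\cl L$.
\end{proposition}

\begin{proof}
Since $\cl D$ is a von Neumann regular ring, each finitely generated
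right ideal is generated by an idempotent. Thus $dH=eH$ for an
idempotent $e\in\cl D$. The projection onto $eH$ is $e(e+e^*-1)^{-1}$,
the adjoint being that of $\cl A$. It lies in $\cl A$ and depends
continuously on $e$, which gives (i).

Let $e,f\in\cl D$ be idempotents. Both $eH\subseteq fH$ and
$e\cl D\subseteq f\cl D$ are equivalent to $fe=e$. If
$e\cl D+f\cl D=g\cl D$, then $eH+fH=gH$. If $d=(1-f)e$ and $y\in\cl D$
satisfies $dyd=d$, then $eH\cap fH=e(\ker d)=e(1-yd)H$. This proves
(ii). In particular $p\vee q\in\cl A$ for $p,q\in\cl L$, and (iii)
follows from \cite[Proposition 3.1]{akt}.
\end{proof}

For a ring $\cl R$, let $V(\cl R)$ be the semigroup of equivalence
classes of idempotent matrices over $\cl R$.

\begin{proposition}\label{inv}
Let $\cl A$ be a completion of $\cl D$.

(i) $\cl A$ has stable rank one, $K_1(\cl A)=0$, and the natural map
$V(\cl D)\to V(\cl A)$ is an isomorphism.

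(ii) Restriction identifies the tracial states of $\cl A$ with the
unital traces on $\cl D$ that are non-negative on idempotents.

(iii) If $\cl D$ is simple and $\cl A$ has real rank zero, then $\cl A$
is simple.

\noindent In particular, $\cl A$ and $\cl U$ have the same ordered
K-theory, traces and pairing between them.
\end{proposition}

\begin{proof}
(i) The elements with finite spectrum are dense in each $M_k(\cl A)$.
They are limits of invertible elements, and are exponentials when
invertible. This gives the first two claims. We have already seen that
$V(\cl D)\to V(\cl A)$ is onto.

Let $e,f\in M_k(\cl D)$ be idempotents with $e=xy$ and $f=yx$, where
$x\in eM_k(\cl A)f$ and $y\in fM_k(\cl A)e$. Take $x'\in eM_k(\cl D)f$
and $y'\in fM_k(\cl D)e$ close to $x$ and $y$. Then $x'y'$ and $y'x'$
are invertible in the corners of $M_k(\cl A)$ determined by $e$ and $f$.
Being algebraic, they are invertible in the corresponding corners of
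$M_k(\cl D)$. Hence $x'$ implements an equivalence of $e$ and $f$ over
$\cl D$.

(ii) Such a trace $\tau$ is, on each $\cl F_n$, a convex combination of
normalised matrix traces. So $|\tau(d)|$ is at most the spectral radius
of $d$, which is at most its norm in $\cl A$. Therefore $\tau$ extends
to a tracial state. The converse holds because idempotents are similar
to projections.

(iii) A non-zero closed ideal contains a non-zero projection, hence a
non-zero idempotent of $\cl D$, hence the unit.
\end{proof}

We next give two cases in which the completion is unique.

\begin{proposition}\label{rigid}
Let $\theta:\cl D\to\cl A$ be a completion. Then $\cl A$ is *-isomorphic
to $\cl U$ in each of the following cases:

(a) $\sup_n\|\theta|_{\cl F_n}\|<\infty$;

(b) $\cl U$ is of type I.
\end{proposition}

\begin{proof}
(a) Let $c$ be the supremum. For $d\in\cl D\subseteq\cl U$, the elements
$d^*d$ and $\theta(d^*)\theta(d)$ have the same spectral radius, so
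$\|d\|^2\le c\|d\|\|\theta(d)\|$. Hence $\theta$ extends to an algebra
isomorphism of $\cl U$ onto $\cl A$. Isomorphic C*-algebras are
*-isomorphic \cite{gar}.

(b) The closure of the union of a chain of AF ideals of $\cl A$ is AF,
by Bratteli's local criterion. So there is a closed ideal $\cl J$ which
is maximal among the AF ideals. Suppose that $\cl J\ne\cl A$, and let
$\cl D'$ be the image of $\cl D$ in $\cl A/\cl J$. The AF algebra
associated with $\cl D'$ is a non-zero quotient of $\cl U$. It is of
type I, so it has a non-zero abelian projection. Thus $\cl D'$ contains
an idempotent $e\ne0$ such that $e\cl D'e$ is commutative.

Let $p\in\cl A/\cl J$ be a projection similar to $e$. Since $e\cl D'e$
is spanned by idempotents, $p(\cl A/\cl J)p$ is a commutative C*-algebra
generated by projections, so it is AF. The closed ideal generated by $p$
is stably isomorphic to this corner \cite{br}, so it too is AF. An
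extension of AF algebras is AF \cite[III.6.3]{dav}, and this contradicts
the maximality of $\cl J$. Hence $\cl A$ is AF. By Proposition
\ref{inv}(i) and Elliott's theorem \cite{ell}, $\cl A\simeq\cl U$.
\end{proof}

\section{Approximation by full matrix algebras}

The first lemma is well known (see \cite{her,sk}); we include a short
proof.

\begin{lemma}\label{nil}
For each $\delta>0$ there exist $K\in\bb N$, a positive $h\in M_K$ with
$\|h\|=1$, and a strictly lower triangular $\nu\in M_K$ such that
$\|h-\nu\|<\delta$.
\end{lemma}

\begin{proof}
For $0<a<1$, the function $\phi(\zeta)=1-(1-\zeta)^a$ belongs to the
disc algebra. It satisfies $\phi(0)=0$, $\phi(1)=1$,
$|\im\phi|\le\pi a$ and $-a\le\re\phi\le1$. Let $\nu$ be the compression
of multiplication by $\phi$ to the span of $1,\zeta,\dots,\zeta^{K-1}$
in $L^2(\bb T)$. Then $\nu$ is strictly lower triangular,
$\|\im\nu\|\le\pi a$ and $-a\le\re\nu\le1$.

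If $\xi=K^{-1/2}\sum_{j<K}\zeta^j$, then $((\re\nu)\xi,\xi)$ is a
Fej\'er mean of $\re\phi$ at $1$. So for large $K$ the greatest
eigenvalue of $\re\nu$ is at least $1-a$. Replace this eigenvalue by $1$
and the negative eigenvalues by $0$. The resulting matrix $h$ satisfies
$\|h-\nu\|\le(\pi+1)a$.
\end{proof}

The next lemma is the key step. After a zero summand is added, strictly
triangular matrices with arbitrary operator entries lie close to a
single unital copy of a scalar matrix algebra.

\begin{lemma}\label{tree}
Let $\cl C$ be a unital C*-algebra, $a_1,\dots,a_g\in M_K(\cl C)$ be
strictly lower triangular and $\epsilon>0$. There exist $N\ge K$, scalar
matrices $\ell_1,\dots,\ell_g\in M_N$ and an invertible
$S\in M_N(\cl C)$ such that
$$\nor{(a_i\oplus0)-S\ell_iS^{-1}}\le\epsilon,\qquad i=1,\dots,g.$$
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of pairs $(w,j)$, where $1\le j\le K$ and $w$ is
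a word in the letters $1,\dots,g$ of length $|w|\le K-j$. Call $|w|+j$
the \emph{height} of $(w,j)$. Put $N=|\Omega|$ and index rows and
columns by $\Omega$, the pairs $(\emptyset,j)$ being the original $K$
indices. Let $\delta_\omega$, $\omega\in\Omega$, be the standard
columns.

Define $\ell_i\delta_{(w,j)}=\delta_{(iw,j)}$ if $(iw,j)\in\Omega$, and
$\ell_i\delta_{(w,j)}=0$ otherwise. These truncated creation operators
are scalar partial isometries. Set
$$d_i=(a_i\oplus0)+\epsilon\ell_i,\qquad
d_w=d_{i_1}\cdots d_{i_r}\ \text{ for }w=i_1\cdots i_r,$$
and $d_\emptyset=1$. Let $S\in M_N(\cl C)$ be the matrix with columns
$$S\delta_{(w,j)}=d_w\delta_{(\emptyset,j)}.$$

\emph{We first show that $d_iS=S\ell_i$.} If $(iw,j)\in\Omega$, the
columns of the two sides indexed by $(w,j)$ both equal
$d_{iw}\delta_{(\emptyset,j)}$. Otherwise $|iw|+j>K$, and the column of
$S\ell_i$ is zero. Now the $(\omega',\omega)$ entry of each of
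$d_1,\dots,d_g$ vanishes unless $\omega'$ has greater height than
$\omega$. Since no height exceeds $K$, we get
$d_{iw}\delta_{(\emptyset,j)}=0$ as well.

\emph{Next we show that $S$ is invertible.} The matrix $\ell_i$
lengthens words by one, while $a_i\oplus0$ has non-zero rows only at
empty words. Expanding $d_w$, we see that
$S\delta_{(w,j)}-\epsilon^{|w|}\delta_{(w,j)}$ is supported on pairs
whose words are shorter than $w$. So, when $\Omega$ is ordered by word
length, $S$ is triangular with non-zero scalars on the diagonal.

Thus $S\ell_iS^{-1}=d_i$, and the estimate follows.
\end{proof}

Now fix a unital separable C*-algebra $\cl B$ and put
$$\cl C=\{x\in C([0,1],\cl B):x(0)\in\bb C1\},\qquad
\cl C_0=\{x\in\cl C:x(0)=0\}.$$
For $t\in[0,1]$, define a unital *-endomorphism $\alpha_t$ of $\cl C$ by
$(\alpha_tx)(s)=x(ts)$. Then $\alpha_1=\id$, and $\alpha_0$ vanishes on
$\cl C_0$.

\begin{proposition}\label{key}
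Let $x_1,\dots,x_g\in\cl C_0$ and $\epsilon>0$. There exist
$t_1,\dots,t_N\in[0,1]$ with $t_1=1$, scalar matrices
$y_1,\dots,y_g\in M_N$ and an invertible $S\in M_N(\cl C)$ such that
$$\nor{\diag(\alpha_{t_1}x_i,\dots,\alpha_{t_N}x_i)-Sy_iS^{-1}}<\epsilon,
\qquad i=1,\dots,g.$$
\end{proposition}

\begin{proof}
Approximating by Bernstein polynomials, we may assume that
$x_i=\sum_{r=1}^Rx_{ir}$, where $x_{ir}(s)=s^rb_{ir}$ and
$b_{ir}\in\cl B$. Then $\alpha_tx_i=\sum_rt^rx_{ir}$. Take $h,\nu\in M_K$
as in Lemma \ref{nil}, so close that the strictly lower triangular
matrices $a_i=\sum_r\nu^r\otimes x_{ir}$ satisfy
$$\Big\|a_i-\sum_rh^r\otimes x_{ir}\Big\|<\epsilon/2.$$
Choose a unitary $u\in M_K$ with $uhu^*=\diag(t_1,\dots,t_K)$ and
$t_1=1$. Then
$$u\Big(\sum_rh^r\otimes x_{ir}\Big)u^*
=\diag(\alpha_{t_1}x_i,\dots,\alpha_{t_K}x_i).$$
Lemma \ref{tree}, applied to the $a_i$ and $\epsilon/2$, gives $N$,
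$\ell_i$ and an invertible $S_0$. Put $t_j=0$ for $K<j\le N$,
$y_i=\ell_i$ and $S=(u\oplus1)S_0$.
\end{proof}

\section{Equivalence of uniqueness and type I}

Up to Theorem \ref{main}, \emph{we assume that $\cl U$ is not of type
I.} We keep the notation $\cl B,\cl C,\cl C_0,\alpha_t$ of Section 3.

\begin{lemma}\label{path}
After passing to a subsequence of $(\cl F_n)$, there are minimal central
projections $z_n\in\cl F_n$ such that the multiplicity $\mu(n,m)$ of
$z_n\cl F_n$ in $z_m\cl F_m$ is at least $2^{m-n}$ whenever $n<m$.
\end{lemma}

\begin{proof}
There is a proper closed ideal $\cl I$ such that $\cl U/\cl I$ has no
non-zero abelian projection. Let $z\notin\cl I$ be a minimal central
projection of some $\cl F_n$, and let $e\le z$ be a minimal projection
of $\cl F_n$. For some $m>n$, the algebra $e\cl F_me$ is not commutative
modulo $\cl I$. So $\cl F_m$ has a minimal central projection
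$z'\notin\cl I$ such that $ez'$ has rank at least $2$. Repeat the
argument with $z'$, and continue inductively.
\end{proof}

Fix such a subsequence, and consider the C*-algebras
$$\cl A_n=\cl F_n+z_n\cl F_n\otimes\cl C_0
=(1-z_n)\cl F_n\oplus(z_n\cl F_n\otimes\cl C).$$
Let $n<m$ and $\mu=\mu(n,m)$. We identify the corner of $\cl F_m$
determined by $z_nz_m$ with $z_n\cl F_n\otimes M_\mu$, in such a way
that $z_nz_mf=z_nf\otimes1$ for $f\in\cl F_n$. The corresponding corner
of $\cl A_m$ is then $z_n\cl F_n\otimes M_\mu(\cl C)$. Given a
*-homomorphism $\beta:\cl C_0\to M_\mu(\cl C)$ of the form
$\beta=\id\oplus\beta'$, the formula
\begin{equation}\label{conn}
f+b\otimes x\ \longmapsto\ f+b\otimes\beta(x)
\qquad(f\in\cl F_n,\ b\in z_n\cl F_n,\ x\in\cl C_0)
\end{equation}
defines a unital *-homomorphism $\cl A_n\to\cl A_m$. It extends the
inclusion $\cl F_n\subseteq\cl F_m$, and it is injective because of the
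summand $\id$.

\begin{proposition}\label{constr}
Let $\cl B$ be a unital separable C*-algebra, and let $c_n\ge1$ with
$c_n\to\infty$. There is a completion $\theta:\cl D\to\cl A$ such that

(a) $\|\theta|_{\cl F_n}\|\le c_n$ for all $n$;

(b) the identity map of $\cl B$ factors through $\cl A$ by completely
positive contractions;

(c) $\cl A$ is nuclear (resp.\ exact) if and only if $\cl B$ is;

(d) for each unital representation $\pi$ of $\cl B$, some representation
of $\cl A$ generates the von Neumann algebra
$B(\ell^2)\bar\otimes\pi(\cl B)''$.

\noindent One may require in addition that

(e) $\cl A$ has a non-zero closed ideal without non-zero projections.

\noindent If $\cl B$ is residually finite dimensional, one may require
instead that

(f) $\cl A$ has real rank zero.
\end{proposition}

\begin{proof}
Passing to a subsequence $(\cl F_{n_j})$ is harmless for (a): use the
bounds $\inf_{n>n_{j-1}}c_n$, where $n_0=0$.

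\smallskip
\emph{The inductive system.} We construct indices
$1=m_1<l_1<m_2<l_2<\cdots$, embeddings
$\cl A_{m_j}\subseteq\cl A_{l_j}\subseteq\cl A_{m_{j+1}}$ of the form
\eqref{conn}, and invertible elements $T_j\in\cl A_{m_j}$ such that
$\kappa(T_j)\le c_n$ for all $n\ge m_j$. Start with $T_1=1$. As soon as
$m_j$ is defined, fix a dense sequence in the selfadjoint part of
$\cl A_{m_j}$. Let $\cl G_j\subseteq\cl A_{m_j}$ consist of the first
$j$ terms of each of the first $j$ sequences.

Suppose that $m_j$ and $T_j$ are given. There are
$x_1,\dots,x_g\in\cl C_0$ such that, for each $a\in\cl G_j$,
$$T_j^{-1}aT_j=f_a+\sum_{i=1}^gb_{a,i}\otimes x_i,\qquad
f_a\in\cl F_{m_j},\ b_{a,i}\in z_{m_j}\cl F_{m_j}.$$
Choose $\epsilon>0$ with $\epsilon\kappa(T_j)\sum_i\|b_{a,i}\|<1/j$ for
all $a\in\cl G_j$, and take $t_1,\dots,t_N$, $y_i$ and $S$ from
Proposition \ref{key}. Choose $l=l_j>m_j$ such that
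$$c_n\ge\kappa(T_j)\kappa(S\oplus1)\quad\text{for all }n>l.$$
Embed $\cl A_{m_j}$ in $\cl A_l$ using $\beta=\id\oplus0$. Then
$b_{a,i}\otimes x_i$ becomes $b'_{a,i}\otimes x_i$, where
$b'_{a,i}\in z_l\cl F_l$ and $\|b'_{a,i}\|=\|b_{a,i}\|$.

Let $\rho$ be a *-representation of $\cl C_0$ by scalar matrices, to be
specified in the proofs of (e) and (f). Choose $m=m_{j+1}>l$ with
$\mu(l,m)\ge N+\dim\rho$, and embed $\cl A_l$ in $\cl A_m$ using
$$\beta=\alpha_{t_1}\oplus\cdots\oplus\alpha_{t_N}\oplus\rho\oplus0.$$
The element $\tilde S=(1-z_lz_m)+z_l\otimes(S\oplus1)$ of $\cl A_m$ is
invertible and commutes with $\cl F_l$. Set $T_{j+1}=T_j\tilde S$; then
$\kappa(T_{j+1})\le c_n$ for $n>l$. For $a\in\cl G_j$ put
$$d_a=f_a+\sum_ib'_{a,i}\otimes(y_i\oplus\rho(x_i)\oplus0)\in\cl F_m.$$
Conjugating $d_a$ by $\tilde S$ replaces each $y_i$ by $Sy_iS^{-1}$ and
changes nothing else. Hence
$\|T_j^{-1}aT_j-\tilde Sd_a\tilde S^{-1}\|\le\epsilon\sum_i\|b_{a,i}\|$,
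and so
\begin{equation}\label{close}
\nor{a-T_{j+1}d_aT_{j+1}^{-1}}<1/j,\qquad a\in\cl G_j.
\end{equation}

Let $\cl A$ be the inductive limit, and define
$$\theta(f)=T_jfT_j^{-1},\qquad f\in\cl F_{l_j}.$$
Since $\tilde S$ commutes with $\cl F_{l_j}$, these formulae are
consistent and define an injective homomorphism. By \eqref{close} its
range is dense. For $l_{j-1}<n\le l_j$ (with $l_0=0$) we have
$\|\theta|_{\cl F_n}\|\le\kappa(T_j)\le c_n$, which is (a).

\smallskip
\emph{Proof of (b), (c) and (d).} Here $n$ runs through the indices
$m_j,l_j$. Write $z_n\cl F_n=B(K_n)$. If $n'$ is the index following
$n$, then $z_nK_{n'}=K_n\otimes\bb C^{\mu(n,n')}$, and we embed $K_n$ in
$K_{n'}$ by $\xi\mapsto\xi\otimes\delta_1$. The Hilbert space
$K=\overline{\bigcup K_n}$ is separable and infinite dimensional. Let
$\gamma_n:\cl A_n\to B(K_n)\otimes\cl C$ be the quotient map. Since each
$\beta$ has first summand $\id$, for $a\in\cl A_n$ the element
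$\gamma_{n'}(a)$ commutes with the projection onto $K_n$, and its
compression to $K_n$ is $\gamma_n(a)$.

Let $\omega$ be the vector state of a unit vector of $K_1$. The maps
$(\omega\otimes\id)\gamma_n$ are compatible, so they define a unital
completely positive map $\psi:\cl A\to\cl C$ with $\psi(z_1\otimes x)=x$.
For $b\in\cl B$, let $\hat b(s)=sb$. The maps
$b\mapsto z_1\otimes\hat b$ and $a\mapsto\psi(a)(1)$ prove (b). One
direction of (c) follows from (b). The other holds because nuclearity
and exactness pass from $\cl B$ to $\cl C$, to the $\cl A_n$, and to the
closure of their increasing union.

Let $\pi$ act on $H$. Let $\pi_n:\cl A_n\to B(K_n)\otimes\pi(\cl B)$ be
the surjection obtained from $\gamma_n$ by evaluating at $1$ and
applying $\pi$. The $\pi_n$ combine to a representation $\pi_\infty$ of
$\cl A$ on $K\otimes H$ which commutes with $1\otimes\pi(\cl B)'$. If
$y\in B(K_n)\otimes\pi(\cl B)$ is a contraction, then for every later
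index $k$ there is a contraction $a_k\in\cl A_k$ with
$\pi_k(a_k)=y\oplus0$. Then $\pi_\infty(a_k)\to y\oplus0$ strongly.
Hence $\pi_\infty(\cl A)''=B(K)\bar\otimes\pi(\cl B)''$.

\smallskip
\emph{Proof of (e).} Take $\rho=0$ at every step. The ideals
$z_n\cl F_n\otimes\cl C_0$ then increase, and none of them contains a
non-zero projection. The closure of their union is the required ideal.

\smallskip
\emph{Proof of (f).} Now $\cl C$ is residually finite dimensional. At
step $j$, write $z_l\cl F_l=M_k$. If $a\in\cl G_j$ and
$\gamma_l(a)\in M_k(\cl C)$ is not invertible, there is a unital finite
dimensional representation $\sigma_a$ of $\cl C$ such that
$(\id\otimes\sigma_a)(\gamma_l(a))$ has an eigenvalue $\lambda_a$ with
$|\lambda_a|<1/j$. Let $\rho$ be the direct sum, over all such $a$, of
$kN$ copies of $\sigma_a|_{\cl C_0}$.

The projection $P=z_l\otimes(1_N\oplus0)$ has rank $kN$ in $z_m\cl F_m$.
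Each $a\in\cl G_j$ commutes with $P$, and
$$Pa=\bigoplus_{r=1}^N(\id\otimes\alpha_{t_r})(\gamma_l(a)),\qquad
(1-P)a\in\cl F_m.$$
If $\gamma_l(a)$ is invertible, then $Pa$ is invertible in $P\cl A_mP$;
in this case put $Q=0$. Otherwise, by the choice of $\rho$, there is a
projection $Q\in z_m\cl F_m$ of rank $kN$ with $QP=0$ and
$aQ=\lambda_aQ$. Take $v\in\cl F_m$ with $v^*v=P$ and $vv^*=Q$. The
selfadjoint element
$$Pa+j^{-1}(v+v^*)=\begin{pmatrix}Pa&1/j\\1/j&0\end{pmatrix}$$
is invertible in $(P+Q)\cl A_m(P+Q)$ and lies within $2/j$ of $(P+Q)a$.

In both cases $(1-P-Q)a$ lies in a corner of $\cl F_m$, where it is a
limit of invertible selfadjoint elements. So $a$ is within $3/j$ of an
invertible selfadjoint element of $\cl A$. By the choice of the sets
$\cl G_j$, the algebra $\cl A$ has real rank zero.
\end{proof}

We now allow $\cl D$ to be arbitrary again.

\begin{theorem}\label{main}
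The following are equivalent:

(i) $\cl U$ is of type I;

(ii) every completion of $\cl D$ is *-isomorphic to $\cl U$;

(iii) every completion of $\cl D$ has real rank zero;

(iv) every completion of $\cl D$ of real rank zero is exact;

(v) up to *-isomorphism, $\cl D$ has at most countably many completions
of real rank zero.
\end{theorem}

\begin{proof}
The implication $(i)\Rightarrow(ii)$ is Proposition \ref{rigid}(b), and
(ii) clearly implies (iii), (iv) and (v). Suppose that (i) fails.

Proposition \ref{constr}(e) with $\cl B=\bb C$ shows that (iii) fails.
The full group C*-algebra $C^*(\bb F_2)$ is residually finite
dimensional and not exact \cite{bo}. So (iv) fails, by parts (c) and
(f).

Junge and Pisier \cite{jp} proved that the three dimensional operator
spaces form a non-separable space for the completely bounded
Banach--Mazur distance. Those contained in a given separable C*-algebra
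form a separable subset. Now every three dimensional operator space
embeds completely isometrically in $\prod_nM_n$, hence in a unital
separable residually finite dimensional C*-algebra. By parts (b) and
(f), it embeds completely isometrically in a completion of real rank
zero. Thus (v) fails.
\end{proof}

\begin{corollary}\label{car}
There is a C*-algebra $\cl A$ containing unital subalgebras
$\cl E_1\subseteq\cl E_2\subseteq\cdots$, with $\cl E_n\simeq M_{2^n}$
and dense union, of each of the following kinds:

(a) simple, of real rank zero and not exact;

(b) simple, of real rank zero, exact and not nuclear;

(c) nuclear and not simple.

\noindent In each case $\cl{P(A)}$ has a norm dense subset in which all
angles are positive, and which is a sublattice of $\cl P(\cl A^{**})$
isomorphic to $\bigcup_n\cl P(M_{2^n})$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{constr} to $\cl F_n=M_{2^n}$. For (a) and (b) use
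part (f), with $\cl B=C^*(\bb F_2)$ or with an exact, non-nuclear,
residually finite dimensional $\cl B$ (see \cite{dad} for such
algebras). Simplicity follows from Proposition \ref{inv}(iii). For (c)
use part (e) with $\cl B=\bb C$. The last statement is Proposition
\ref{latt}.
\end{proof}

\section{Traces and von Neumann algebras}

We now show that the phenomenon of Section 4 is invisible to traces. For
a tracial state $\tau$, let $\|x\|_\tau=\tau(x^*x)^{1/2}$. Note that
\begin{equation}\label{imag}
\|x\|_\tau^2-\re\tau(x^2)=2\|\im x\|_\tau^2.
\end{equation}

We recall a standard averaging argument. Let $\iota$ be a unital
homomorphism from a finite dimensional C*-algebra into a C*-algebra
$\cl A$, and put
\begin{equation}\label{aver}
T=\Big(\int\iota(u)^*\iota(u)\,du\Big)^{1/2},
\end{equation}
where $du$ is normalised Haar measure on the unitary group. Then $T$ is
invertible and $T\iota(\cdot)T^{-1}$ is a *-homomorphism. In particular,
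a unital finite dimensional semisimple subalgebra of $\cl A$ is similar,
within $\cl A$, to a C*-subalgebra.

For a single matrix, the next inequality follows from Schur
triangularisation. For tuples we use minimal vectors, in the manner of
Kempf and Ness \cite{kn}.

\begin{proposition}\label{schur}
Let $\cl E$ be a finite dimensional unital subalgebra of a C*-algebra
$\cl A$, let $d_1,\dots,d_g\in\cl E$ and $\epsilon>0$. Assume that either

(a) $\cl E$ is semisimple, or

(b) $\cl A$ is a von Neumann algebra.

\noindent Then there exist a finite dimensional C*-subalgebra
$\cl F\subseteq\cl A$ and $y_1,\dots,y_g\in\cl F$ such that, for every
tracial state $\tau$,
$$\sum_i\|d_i-y_i\|_\tau^2\le2\sum_i\|\im d_i\|_\tau^2+\epsilon.$$
In case (a), $\cl F$ can be chosen similar to $\cl E$ within $\cl A$.
\end{proposition}

\begin{proof}
(a) Adjoin to the $d_i$ a basis of $\cl E$ of very small norm. It then
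suffices to prove the inequality with $\epsilon=0$ when the $d_i$ span
$\cl E$. Write $\cl E=s\cl F_0s^{-1}$, where $\cl F_0$ is a
C*-subalgebra, and put $x_i=s^{-1}d_is$.

Fix a faithful trace $\Tr$ on $\cl F_0$. We claim that the function
$\gamma\mapsto\sum_i\Tr(\gamma(x_i)^*\gamma(x_i))$ attains its infimum
on the inner algebra automorphisms of $\cl F_0$. Indeed, a minimising
sequence is bounded. A limit point of it is an endomorphism fixing the
centre, and hence an inner automorphism. Multiplying $s$ on the right by
an invertible element of $\cl F_0$, we may assume that the minimum
occurs at the identity. Differentiating along $x\mapsto e^{tk}xe^{-tk}$,
for $k=k^*\in\cl F_0$, gives $\sum_i(x_ix_i^*-x_i^*x_i)=0$.

Write $s=e^hw$ with $h\in\cl A$ selfadjoint and $w\in\cl A$ unitary. Set
$\cl F=w\cl F_0w^*$ and $y_i=wx_iw^*$. Then
$$d_i=e^hy_ie^{-h},\qquad\sum_i(y_iy_i^*-y_i^*y_i)=0.$$
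The operator $\Delta x=hx-xh$ is bounded and selfadjoint on
$L^2(\cl A,\tau)$. We have $d_i=e^\Delta y_i$ and
$$\sum_i(\Delta y_i,y_i)=\tau\Big(h\sum_i(y_iy_i^*-y_i^*y_i)\Big)=0.$$
Since $e^\Delta\ge1+\Delta$, it follows that
$\sum_i(d_i,y_i)\ge\sum_i\|y_i\|_\tau^2$. Therefore
$$\sum_i\|d_i-y_i\|_\tau^2\le\sum_i(\|d_i\|_\tau^2-\|y_i\|_\tau^2).$$
Finally $\|y_i\|_\tau^2\ge\re\tau(y_i^2)=\re\tau(d_i^2)$, and
\eqref{imag} gives the result.

\smallskip
(b) Let $\cl A$ act on $H$, and let $\cl R$ be the radical of $\cl E$.
Let $q_k\in\cl A$ be the projection onto the closed span of $\cl R^kH$;
thus $q_0=1$, and $q_k=0$ for large $k$. Put $p_k=q_k-q_{k+1}$ and
$E(x)=\sum_kp_kxp_k$. The conditional expectation $E$ preserves every
trace. It is multiplicative on $\cl E$, because each $q_kH$ is invariant
under $\cl E$, and it annihilates $\cl R$. So $E(\cl E)$ is semisimple
and $\tau(d_i^2)=\tau(E(d_i)^2)$. By \eqref{imag},
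$$\|d_i-E(d_i)\|_\tau^2=\|d_i\|_\tau^2-\|E(d_i)\|_\tau^2
=2\|\im d_i\|_\tau^2-2\|\im E(d_i)\|_\tau^2.$$
Apply (a) to the elements $E(d_i)$ in the C*-algebra $E(\cl A)$. Since
$d_i-E(d_i)$ is orthogonal to $E(\cl A)$, the two estimates add up to
the required one.
\end{proof}

\begin{theorem}\label{vn}
Let $\cl M$ be a von Neumann algebra with separable predual. The
following are equivalent:

(i) $\cl M$ contains an increasing sequence of finite dimensional
subalgebras with w*-dense union;

(ii) the finite summand of $\cl M$ is hyperfinite.
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ We may assume that $\cl M$ has a faithful normal
tracial state $\tau$ and that the subalgebras are unital. Their union is
convex, so it is $\|\cdot\|_\tau$-dense. Given selfadjoint
$a_1,\dots,a_g\in\cl M$, choose $d_i$ in one of the subalgebras with
$\|a_i-d_i\|_\tau$ small. Since $\|\im d_i\|_\tau\le\|a_i-d_i\|_\tau$,
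Proposition \ref{schur}(b) shows that the $a_i$ can be approximated
arbitrarily well in $\|\cdot\|_\tau$ from a finite dimensional
C*-subalgebra. Thus a net of trace preserving expectations onto such
subalgebras converges pointwise to the identity. Hence $\cl M$ is
semidiscrete, and so hyperfinite by Connes' theorem (see
\cite[Chapter 11]{bo}).

$(ii)\Rightarrow(i)$ It suffices to treat a properly infinite $\cl M$.
The C*-algebra $\cl B=C^*(\bb F_\infty)$ is residually finite
dimensional and has a representation $\pi$ with $\pi(\cl B)''=\cl M$. By
Proposition \ref{constr}(d), $B(\ell^2)\bar\otimes\cl M\simeq\cl M$
contains a w*-dense copy of $\bigcup_nM_{2^n}$.
\end{proof}

Using part (f) as well, we see that every properly infinite von Neumann
algebra with separable predual is generated by a simple completion of
$\bigcup_nM_{2^n}$. Similar inductive limits were used by N.~P.~Brown
\cite{nb} to find w*-dense Popa algebras in factors.

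\section{Nuclear completions}

The main step in this section is to show that nuclear completions
satisfy the universal coefficient theorem (UCT).

\begin{proposition}\label{uct}
Every completion $\cl A$ of $\cl D$ is an inductive limit of separable
C*-algebras $\cl B_n$, with $\cl B_n$ homotopy equivalent to $\cl F_n$.
If $\cl A$ is nuclear, it satisfies the UCT.
\end{proposition}

\begin{proof}
Give $\cl E_n=\theta(\cl F_n)$ the matrix norms of $\cl A$, and let
$\cl B_n$ be its maximal C*-algebra \cite[Section 2.4]{blm}. Thus
$\cl B_n$ is generated by a completely isometric copy of $\cl E_n$, and
each unital completely contractive homomorphism from $\cl E_n$ to a
C*-algebra extends to a *-homomorphism on $\cl B_n$.

The inclusions induce compatible *-homomorphisms
$\cl B_n\to\cl B_{n+1}$ and $\cl B_n\to\cl A$. The maps
$\cl E_n\to\cl B_n$ give a unital contractive homomorphism
$\cl A\to\varinjlim\cl B_n$, which is necessarily a *-homomorphism. Its
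range contains a generating set, and it has a left inverse. So it is a
*-isomorphism.

Fix $n$. A unital completely bounded homomorphism of an operator algebra
into $B(H)$ is similar to a completely contractive one
\cite[Theorem 9.1]{pau}. Applying this to the irreducible
representations of $\cl E_n$, we obtain a completely contractive algebra
isomorphism $q:\cl E_n\to\cl F_n$. We also write $q$ for its extension
to $\cl B_n$. Let $\iota:\cl F_n\to\cl E_n\subseteq\cl B_n$ be the
inverse isomorphism, define $T\in\cl B_n$ by \eqref{aver}, and put
$\sigma=T\iota(\cdot)T^{-1}$. Since $q(T)=1$, the *-homomorphism
$\sigma$ satisfies $q\sigma=\id$.

For $d\in M_k(\cl E_n)$, the function $\zeta\mapsto T^\zeta dT^{-\zeta}$
is analytic and bounded on the strip $0\le\re\zeta\le1$. Its norm is
$\|d\|$ on the left edge and $\|\sigma(q(d))\|\le\|d\|$ on the right
edge. By the three lines theorem, $d\mapsto T^tdT^{-t}$ is completely
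contractive on $\cl E_n$ for $0\le t\le1$. The extensions of these maps
form a pointwise continuous path of *-endomorphisms of $\cl B_n$ from
$\id$ to $\sigma q$. This proves the first claim.

For the second, it suffices to show that $KK_*(\cl A,\cl Y)=0$ for every
separable C*-algebra $\cl Y$ with $K_*(\cl Y)=0$
\cite[Proposition 5.3]{ska}. For such $\cl Y$, the E-theory groups
$E_*(\cl B_n,\cl Y)=E_*(\cl F_n,\cl Y)$ vanish. The Milnor
$\varprojlim^1$ sequence \cite[Chapter 7]{ght} gives
$E_*(\cl A,\cl Y)=0$. As $\cl A$ is nuclear,
$KK_*(\cl A,\cl Y)=E_*(\cl A,\cl Y)$.
\end{proof}

We will use two known results about unital, separable, simple, nuclear,
infinite dimensional C*-algebras $\cl A$ with a tracial state. Let
$\cl Z$ be the Jiang--Su algebra, and let $\cl A^\omega$ be the
ultrapower of $\cl A$ for the norm $\|x\|_u=\sup_\tau\|x\|_\tau$.

\smallskip
(1) If $\cl A$ has strict comparison and each $M_k$ has a unital
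*-embedding in $\cl A^\omega\cap\cl A'$, then
$\cl A\simeq\cl A\otimes\cl Z$ (Matui and Sato \cite{ms}; see
\cite{cetw} for this form).

(2) Such algebras which are $\cl Z$-stable and satisfy the UCT are
classified by their K-theory, the class of the unit, their traces and
the pairing (see \cite[Theorem A]{cgstw} and the references there).

\begin{theorem}\label{nuc}
Let $\cl D$ be simple and let $\cl A$ be a completion of $\cl D$. The
following are equivalent:

(i) $\cl A$ is *-isomorphic to $\cl U$;

(ii) $\cl A$ is nuclear and has real rank zero.
\end{theorem}

\begin{proof}
Only $(ii)\Rightarrow(i)$ needs proof, and we may assume that $\cl D$ is
infinite dimensional. By Propositions \ref{inv} and \ref{uct}, $\cl A$
is simple, satisfies the UCT and has the same invariants as $\cl U$. In
view of (2), it remains to verify the hypotheses of (1).

\smallskip
\emph{Strict comparison.} Put $d_\tau(a)=\lim_n\tau(a^{1/n})$. Let
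$a,b\ge0$ satisfy $d_\tau(a)<d_\tau(b)$ for all $\tau$, and let
$\epsilon>0$. The hereditary subalgebras generated by $a$ and $b$ have
increasing approximate units of projections \cite{bp}. The first
therefore contains a projection $p$ with $(a-\epsilon)_+\precsim p$. By
compactness of the trace space, the second contains a projection $q$
with $\tau(p)<\tau(q)$ for all $\tau$. In the simple AF algebra $\cl U$
this inequality implies subequivalence, so by Proposition \ref{inv} it
does in $\cl A$. Hence $a\precsim b$. The same argument applies in
matrix algebras over $\cl A$.

\smallskip
\emph{Central matrix algebras.} Let $a_1,\dots,a_g\in\cl A$ be
selfadjoint, $k,r\in\bb N$ and $\epsilon>0$. Approximate the $a_i$ in
norm from some $\theta(\cl F_n)$. Proposition \ref{schur}(a) then gives
a C*-subalgebra $\cl F=s^{-1}\theta(\cl F_n)s$ whose
$\|\cdot\|_u$-distance from each $a_i$ is less than $\epsilon$.

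Since $\cl D$ is simple and infinite dimensional, for large $m$ the
commutant $\cl N$ of $\cl F_n$ in $\cl F_m$ is a direct sum of matrix
algebras of size at least $r$. The C*-algebra $\cl F'\cap\cl A$ contains
$s^{-1}\theta(\cl N)s$. By \eqref{aver}, it also contains a unital
*-isomorphic copy of $\cl N$. So there is a *-homomorphism
$\phi:M_k\to\cl F'\cap\cl A$ with $\tau(1-\phi(1))\le k/r$ for every
$\tau$. Now let the finite set exhaust a dense sequence, while
$\epsilon\to0$ and $r\to\infty$. The maps $\phi$ define a unital
*-embedding of $M_k$ in $\cl A^\omega\cap\cl A'$.
\end{proof}

\begin{remarks}
\emph{\textbf{(i)} By Corollary \ref{car}, real rank zero cannot be
omitted from Theorem \ref{nuc}, and nuclearity cannot be weakened to
exactness. We do not know whether a simple nuclear completion must have
real rank zero.}

\smallskip
\noindent\emph{\textbf{(ii)} We have kept local finite dimensionality
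and given up selfadjointness. One may instead keep selfadjointness and
require only that every element have finite spectrum. This leads to the
R*-algebras of Mori \cite{mori}, which need not be locally finite
dimensional \cite{yhf}. Our methods do not decide whether a separable
C*-algebra with a dense R*-subalgebra must be AF.}
\end{remarks}

\end{document}
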